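\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\blacksquare$\medskip}

\newcommand{\Err}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\hX}{\widehat X}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hU}{\widehat U}
\newcommand{\ha}{\widehat a}
\newcommand{\hv}{\widehat v}
\newcommand{\hw}{\widehat w}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Error Bounds for Approximate Mean Value Analysis of\\ Multiclass Queueing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Closed queueing networks with several classes of customers are used to
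model computer systems, communication networks and factories. Exact mean
value analysis of such a network takes time exponential in the number of
classes, and since 1979 the usual substitute has been the fixed point
approximation of Bard and Schweitzer. We determine the worst-case error of
this approximation up to a constant factor. For a product-form network with
$K$ single-server stations and $R$ classes, the squared relative errors in
throughput, summed over all customers, total at most $\min(2K,3R)$, whatever
the populations, service demands and think times. When all classes are large
the bound improves to $K+o(1)$, and the coefficient of $K$ is optimal. No
bound independent of the size of the network exists: the throughput of a small
class can be too high or too low by a factor proportional to $K$. We also show
that the worst-case error factor for mean queue lengths has exact order $K$.
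\end{abstract}

\section{Introduction}

\subsection{Problem Formulation}

A common way to predict the performance of a shared system is to picture a
fixed population of customers circulating among a set of servers. When the
customers are of many kinds the resulting model is seldom solved exactly, and
one would like to know how far the approximate answer can be from the true one.

We work with a closed product-form network \cite{BCMP} having $K\ge1$
single-server stations and $R\ge1$ classes. Class $r$ has $N_r\ge1$ customers.
In one cycle such a customer needs a mean amount $D_{kr}\ge0$ of service at
station $k$, and spends a mean {\em think time} $Z_r\ge0$ at infinite-server
stations. We assume that $Z_r+\sum_kD_{kr}>0$. Let $n_{kr}$ be the number of
class $r$ customers at station $k$, let $n_k=\sum_rn_{kr}$, and let
$i_r=N_r-\sum_kn_{kr}\ge0$. The stationary distribution is
\begin{equation}\label{eq:product}
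 \frac1{G(N)}\prod_{r=1}^R\frac{Z_r^{i_r}}{i_r!}
 \prod_{k=1}^K\left(n_k!\prod_{r=1}^R\frac{D_{kr}^{n_{kr}}}{n_{kr}!}\right),
\end{equation}
where $G(N)$ is a normalizing constant. The quantities of interest are the
{\em throughputs} $X_r=G(N-e_r)/G(N)$ and the {\em mean queue lengths} $Q_k$,
the expectations of the $n_k$.

Mean value analysis \cite{RL} computes these by a recursion through all
$\prod_r(N_r+1)$ population vectors up to $N$. Bard \cite{Bard} and Schweitzer
\cite{Schweitzer} proposed to close the recursion after one step. In
Schweitzer's form this gives the {\em Bard--Schweitzer equations}
\begin{equation}\label{eq:BS}
 \hQ_{kr}=\hX_rD_{kr}\left(1+\hQ_k-\frac{\hQ_{kr}}{N_r}\right),\qquad
 N_r=\hX_rZ_r+\sum_k\hQ_{kr},\qquad \hQ_k=\sum_r\hQ_{kr}.
\end{equation}
By a solution we mean one with $\hX_r>0$ and $\hQ_{kr}\ge0$. A solution always
exists, by Brouwer's theorem (see also \cite{PKT}), and our statements apply
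to every solution.

The problem is to find {\em a priori} bounds on the error, that is, bounds
that can be written down without solving the network. The question comes up
wherever \eqref{eq:BS} is used, and we mention three such settings.

\begin{enumerate}
\item {\bf Capacity Planning} The stations are processors and disks, and the
classes are types of workload. Equations \eqref{eq:BS} are the textbook method
for such models \cite{LZGS}. They are used precisely when the exact answer is
too expensive to compute, so that no direct check is available.

\item {\bf Window Flow Control} A connection with a window of $N_r$ packets
is a class, and a link is a station \cite{Reiser}. There may be a very large
number of classes, each of them small. Limit theorems in which every
population tends to infinity do not apply here.

\item {\bf Manufacturing Systems} Pallets of several part types circulate
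among machines \cite{SH}. A well designed plant has many nearly saturated
machines. We will see that this is the situation in which the error can be
large.
\end{enumerate}

Eager and Sevcik \cite{ES84} analyzed the approximation, including its error,
for a single class. For several classes Pattipati, Kostreva and Teele
\cite{PKT} bounded the approximate throughputs and studied the equations in
the limit where all populations grow. In that limit, with the demands fixed,
the exact throughputs approach the solution of a convex program; see Walton
\cite{Walton} and Anselmi, D'Auria and Walton \cite{ADW}, and the related
comparison of balanced and proportional fairness by Massouli\'e
\cite{Massoulie}. Casale \cite{Casale} obtained fixed point equations of a
similar type from an asymptotic expansion of $G$. In a different direction
there are computable hierarchies of bounds on the exact solution of a given
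network \cite{ES86}. The accuracy of \eqref{eq:BS} for finite multiclass
networks, however, has been judged by experiment \cite{CN,ZES,WS}. We know of
no earlier bound on its error that is uniform in the populations and the
demands, and of no proof that the error can be arbitrarily large.

The following pair of networks shows what a bound must account for.

\begin{example}\label{exa:two}
Take one hundred stations, and a class consisting of one customer who uses
only station $1$. In the first network all other customers belong to one large
class. In the second they form ninety-nine large classes, each using a station
of its own together with one station common to all of them. In both networks
the demands can be chosen so that every station is almost saturated.

In the first network the approximate throughput of the lone customer is
correct to within a factor of eight for every choice of parameters, and this
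would remain true with a million stations. In the second network it can be too
small by a factor arbitrarily close to one hundred, even though the relative
error for every other class tends to zero.
\end{example}

Our main result is that the total error is controlled by the numbers of
stations and classes alone. The proof attaches to the exact solution a list of
$K+R$ numbers in $[0,1]$ with sum $K$, attaches a second such list to the
approximate solution, and compares the two by an identity. We then construct
networks showing that the bound has the right order for every class size. The
later sections treat queue lengths and other approximations, and work out some
examples.

\section{Main Theorem}

\subsection{Preliminaries}

We first set up a common language for exact and approximate solutions.

\begin{define}
For $u\in[0,\infty)^K$ let $\ell_r(u)=Z_r+\sum_kD_{kr}u_k$, and write
$|N|=\sum_rN_r$.
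\begin{itemize}
\item A {\em profile} is a pair $(X,a)\in(0,\infty)^R\times(0,\infty)^K$ such that
\begin{equation}\label{eq:pop}
 \sum_ka_k+\sum_rZ_rX_r=|N|+K.
\end{equation}
One should think of $a_k$ as one plus the queue length at station $k$.

\item The {\em utilizations} of a profile are $U_k=\sum_rX_rD_{kr}$, and its
{\em defects} are
\[
 w_k=(1-U_k)a_k,\qquad v_r=X_r\ell_r(a)-N_r.
\]
The profile is {\em admissible} if all of its defects lie in $[0,1]$.

\item The {\em total error} between two throughput vectors is
\[
 \Err=\sum_rN_r\frac{(X_r-\hX_r)^2}{X_r\hX_r}
 =\sum_rN_r\left(\rho_r+\frac1{\rho_r}-2\right),\qquad \rho_r=\frac{X_r}{\hX_r}.
\]

\item We put $\kappa=\min(K,2R)$ and $H=\sum_r1/N_r$.
\end{itemize}
\end{define}

\begin{lem}\label{lem:sum}
The defects of any profile satisfy $\sum_kw_k+\sum_rv_r=K$. In particular
$\sum_k(1-w_k)\le R$ for an admissible profile.
\end{lem}

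\begin{proof}
We have $\sum_rX_r\ell_r(a)=\sum_rZ_rX_r+\sum_kU_ka_k$. The sum of the defects
is therefore $\sum_ka_k+\sum_rZ_rX_r-|N|=K$.
\end{proof}

Our access to the exact solution is through the integral representation of
McKenna and Mitra \cite{MM}.

\begin{lem}[Integral Representation]\label{lem:integral}
Let $\Ex$ denote expectation with respect to the probability density $f$ on
$[0,\infty)^K$ proportional to $e^{-\varphi}$, where
\[
 \varphi(u)=\sum_ku_k-\sum_rN_r\log\ell_r(u).
\]
Then $X_r=N_r\Ex[1/\ell_r]$ and $1+Q_k=\Ex[u_k]$.
\end{lem}

\begin{proof}
Write $n_k!=\int_0^\infty u_k^{n_k}e^{-u_k}\,du_k$ in \eqref{eq:product} and
sum over states with the multinomial theorem. This gives
$G(N)\prod_rN_r!=\int e^{-\varphi}\,du$, and hence the first formula. The
second follows in the same way, since multiplying the integrand by $u_k$
replaces $n_k!$ by $(n_k+1)!$.
\end{proof}

\begin{remark}
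The function $\varphi$ is convex, so $f$ is log-concave. We will use
Pr\'ekopa's theorem \cite{Prekopa} that a marginal of a log-concave density is
log-concave. Consequently any non-constant affine function of a random vector
with a log-concave density again has a log-concave density.
\end{remark}

We also need two classical facts in one dimension (see \cite{KPB}), whose short
proofs we include.

\begin{lem}\label{lem:logconcave}
Let $h$ be a log-concave probability density on $[0,\infty)$ with moments
$M_j=\int t^jh(t)\,dt$. Then $h(0)M_1\le1$, and
$nM_{n-1}M_{n+1}\le(n+1)M_n^2$ for every integer $n\ge1$.
\end{lem}

\begin{proof}
In both cases we compare $h$ with an exponential function $h_0$, using the
concavity of $\log(h/h_0)$.

For the first claim we may assume $b=h(0)>0$, and we take $h_0=be^{-bt}$. The
set $\{h\ge h_0\}$ is an interval containing $0$. If it is unbounded then
$h=h_0$ almost everywhere. Otherwise let $t_1$ be its right endpoint.
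Integrating $(t-t_1)(h-h_0)\le0$ gives $M_1\le1/b$.

For the second choose $h_0=Ce^{-\gamma t}$ with the same moments of orders
$n-1$ and $n$ as $h$. The claim holds with equality for $h_0$. The set
$\{h>h_0\}$ is an interval, and if it is empty then $h=h_0$ almost everywhere.
Otherwise call its endpoints $t_1\le t_2$. If $t_2=\infty$ then
$t^{n-1}(t-t_1)(h-h_0)$ is non-negative with integral zero, and again $h=h_0$
almost everywhere. If $t_2<\infty$ we integrate
$t^{n-1}(t-t_1)(t-t_2)(h-h_0)\le0$, and find that $M_{n+1}$ is at most the
corresponding moment of $h_0$.
\end{proof}

\subsection{Statement and proof of main theorem}

\begin{thm}\label{thm:main}
For every network \eqref{eq:product} and every solution of \eqref{eq:BS}, the
exact and approximate throughputs satisfy
\begin{equation}\label{eq:main}
 \Err\le\min(2K,3R)\qquad\mbox{and}\qquad \sqrt{\Err}\le\sqrt\kappa+\sqrt H.
\end{equation}

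Conversely, let $K\ge3$, $n\ge1$ and $\e>0$. There is a network with $K$
stations, $K$ classes and $H<1/n+\e$, having a class $*$ of population $n$,
such that every solution of \eqref{eq:BS} satisfies
\begin{equation}\label{eq:tight}
 n\,\frac{(X_*-\hX_*)^2}{X_*\hX_*}>\left(\sqrt{K-1}-1\right)^2-\e.
\end{equation}
For $n=1$ there is also a network with $K$ stations and $K$ classes in which
every solution has $X_*/\hX_*>K-\e$, and one in which every solution has
$\hX_*/X_*>(K+1)/4-\e$.
\end{thm}

\begin{remarks}
Keeping a single term of $\Err$ gives a bound for each class. With
$\delta_r=\min(2K,3R)/N_r$ it reads
\begin{equation}\label{eq:class}
 \max\left(\frac{X_r}{\hX_r},\frac{\hX_r}{X_r}\right)
 \le1+\min\left(1,\sqrt{\delta_r}\right)+\delta_r.
\end{equation}
Thus any class much larger than $\min(K,R)$ is predicted accurately, however
small the other classes may be.

For the networks in \eqref{eq:tight} the upper and lower bounds on $\Err$ are
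both $K+O(\sqrt K)$, uniformly in $n$. Adding unused stations, or classes that
only think, changes nothing. The supremum of $\Err$ over networks with $K\ge3$
stations and $R\ge3$ classes therefore has exact order $\min(K,R)$. We do not
determine the best constant $c$ for which $\Err\le cK$ holds with no
restriction on the populations; the theorem shows that $1\le c\le2$.
\end{remarks}

The plan is to show that the exact and approximate solutions are both
admissible profiles, and then that any two admissible profiles are close to
one another.

\begin{lem}\label{lem:exact}
The exact throughputs $X_r$, together with $a_k=1+Q_k$, form an admissible
profile.
\end{lem}

\begin{proof}
By \eqref{eq:product} the mean of $i_r$ is $Z_rX_r$, which gives
\eqref{eq:pop}.

Let $h_k$ be the marginal density of $u_k$ under $f$. By
Lemma~\ref{lem:integral},
\[
 1-U_k=\Ex[\partial_k\varphi]=-\int\partial_kf\,du=h_k(0).
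\]
Hence $w_k=h_k(0)\Ex[u_k]$, and this lies in $[0,1]$ by
Lemma~\ref{lem:logconcave}.

Next, $v_r=N_r\left(\Ex[1/\ell_r]\,\Ex[\ell_r]-1\right)$. This is non-negative
by the Cauchy--Schwarz inequality, and is zero if $\ell_r$ is constant.
Otherwise put $n=N_r$. The probability density proportional to $f/\ell_r^n$ is
log-concave, so under it $\ell_r$ has a log-concave density on $[0,\infty)$. In
terms of the moments of this density,
$\Ex[1/\ell_r]\,\Ex[\ell_r]=M_{n-1}M_{n+1}/M_n^2\le1+1/n$. Thus $v_r\le1$.
\end{proof}

\begin{lem}\label{lem:approx}
Given a solution of \eqref{eq:BS}, put $\ha_k=1+\hQ_k$,
$q_{kr}=\hQ_{kr}/N_r$ and $\hU_{kr}=\hX_rD_{kr}$. Then $(\hX,\ha)$ is an
admissible profile, with defects
\begin{equation}\label{eq:defects}
 \hw_k=1-\sum_r\hU_{kr}q_{kr},\qquad \hv_r=\sum_k\hU_{kr}q_{kr}.
\end{equation}
\end{lem}

\begin{proof}
The second equation of \eqref{eq:BS} gives \eqref{eq:pop}, and also
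$\sum_kq_{kr}\le1$. The first reads $\hQ_{kr}=\hU_{kr}(\ha_k-q_{kr})$. Summing
it over $r$, and separately over $k$, gives \eqref{eq:defects}.

Since $q_{kr}\le1$, the sum over $r$ also gives $\hQ_k\ge\hU_k\hQ_k$. So
$\hU_k\le1$ if $\hQ_k>0$, while $\hQ_k=0$ forces $\hU_k=0$. Both expressions in
\eqref{eq:defects} therefore lie in $[0,1]$.
\end{proof}

\begin{lem}\label{lem:identity}
Let $(X,a)$ and $(\hX,\ha)$ be any two profiles of the same network, and put
$\alpha_k=a_k/\ha_k$. Then
\begin{equation}\label{eq:identity}
 \Err+\sum_r\left(\hv_r\rho_r+\frac{v_r}{\rho_r}\right)
 +\sum_k\left(\hw_k\alpha_k+\frac{w_k}{\alpha_k}\right)=2K.
\end{equation}
\end{lem}

\begin{proof}
Evaluate $\sum_rX_r\ell_r(\ha)$ class by class, and then station by station
using $U_k=1-w_k/a_k$:
\[
 \sum_r\rho_r(N_r+\hv_r)=\sum_rZ_rX_r+\sum_k\ha_k-\sum_k\frac{w_k}{\alpha_k}.
\]
Exchanging the two profiles gives
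\[
 \sum_r\frac{N_r+v_r}{\rho_r}=\sum_rZ_r\hX_r+\sum_ka_k-\sum_k\hw_k\alpha_k.
\]
Add these equations and apply \eqref{eq:pop} to each profile.
\end{proof}

\noindent{\bf Proof of the upper bounds in Theorem~\ref{thm:main}.}
By Lemmas~\ref{lem:exact} and~\ref{lem:approx} all defects are non-negative, so
\eqref{eq:identity} gives $\Err\le2K$.

By Lemma~\ref{lem:sum} the right side of \eqref{eq:identity} is the sum of the
defects of both profiles. Hence
\begin{equation}\label{eq:split}
 \Err=\sum_k\left[\hw_k(1-\alpha_k)+w_k\left(1-\frac1{\alpha_k}\right)\right]
 +\sum_r\left[\hv_r(1-\rho_r)+v_r\left(1-\frac1{\rho_r}\right)\right].
\end{equation}
By the arithmetic-geometric mean inequality, the $k$th bracket of the first sum
is at most
\[
 \left(\sqrt{w_k}-\sqrt{\hw_k}\right)^2\le|w_k-\hw_k|
 \le\min\bigl(1,\ (1-w_k)+(1-\hw_k)\bigr).
\]
By Lemma~\ref{lem:sum} the first sum is therefore at most $\kappa$.

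In each bracket of the second sum at most one term is positive. The $r$th
bracket is thus at most
\[
 1-\min\left(\rho_r,\frac1{\rho_r}\right)
 \le\min\left(1,\frac{|\rho_r-1|}{\sqrt{\rho_r}}\right).
\]
The first entry of this minimum gives $\Err\le\kappa+R\le3R$. The second,
together with the Cauchy--Schwarz inequality, gives
$\Err\le\kappa+\sqrt{H\Err}$, and this implies
$\sqrt\Err\le\sqrt\kappa+\sqrt H$.\hfill$\blacksquare$

\subsection{Networks with large error}\label{sec:large}

We now make the second network of Example~\ref{exa:two} precise. Its large
classes force many queues to rise and fall together, so that only one degree
of freedom is left.

\begin{define}
Fix integers $m\ge1$, $n\ge0$ and $\sigma\in\{0,1\}$, and real numbers $c>0$,
$g\ge0$ and $z\ge0$. For a large perfect square $L$ put $T=L^{3/2}$ and
$\theta=(1+g/(mL))^{-1}$. The {\em star network} has the $K=m+1$ stations
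$0,1,\dots,m$ and the following classes.
\begin{itemize}
\item For $j=1,\dots,m$, class $j$ has population $T$ and think time $T-cL$. Its
demands are $\theta$ at station $j$ and $1/m$ at station $0$.
\item Class $*$ has population $n$ and think time $zL$. Its demands are $\sigma$
at station $1$ and $(1-\sigma)/m$ at station $0$. If $n=0$ this class is absent,
and we set $\hX_*=0$.
\end{itemize}
All other demands vanish. We write $\lambda(t)=z+\sigma t+(1-\sigma)(c-t)$.
\end{define}

\begin{lem}\label{lem:starexact}
Let $\tau_j$ be the mean of the probability density on $[0,c]$ proportional to
$\lambda(t)^je^{-gt}$. As $L\to\infty$,
\[
 \frac{Q_1}L\to\tau_n,\qquad \frac{Q_0}{mL}\to c-\tau_n,\qquad
 LX_*\to\frac n{\lambda(\tau_{n-1})}\quad(n\ge1).
\]
\end{lem}

\begin{proof}
In the integral of Lemma~\ref{lem:integral} use the variables $s_j=\ell_j(u)$,
$1\le j\le m$, and $t=c-u_0/(mL)$. With $\eta_j=(s_j-T)/L$ we have
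\[
 u_j=\frac L\theta(t+\eta_j),\qquad
 \sum_{k=0}^mu_k=gt+\frac1\theta\sum_{j=1}^ms_j+\mbox{const},
\]
and the orthant becomes the region $-\min_j\eta_j\le t\le c$. Therefore, for any
polynomial $P$,
\begin{equation}\label{eq:change}
 \int P\left(\frac{u_1}L,\frac{u_0}{mL}\right)e^{-\sum_ku_k}\prod_{j=1}^m\ell_j^T\,du
 =C_L\,\mathbf E\int_{-\min\eta_j}^cP\left(\frac{t+\eta_1}\theta,c-t\right)e^{-gt}\,dt.
\end{equation}
Here $C_L$ does not depend on $P$, the inner integral is read as zero if its
range is empty, and under $\mathbf E$ the $s_j$ are independent gamma variables
of shape $T+1$ and scale $\theta$.

For each fixed real $b$,
\[
 \log\mathbf E\,e^{b\eta_j}=-\frac{bT}L-(T+1)\log\left(1-\frac{b\theta}L\right)
 =O(T/L^2)=O(L^{-1/2}).
\]
So $\eta_j\to0$ in probability, with bounded exponential moments of every
order. The inner integral in \eqref{eq:change} is bounded by
$C\exp(C\sum_j|\eta_j|)$ and is thus uniformly integrable. Its expectation
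tends to $\int_0^cP(t,c-t)e^{-gt}\,dt$.

Now apply Lemma~\ref{lem:integral}, taking for $P$ the powers of $\ell_*/L$ and
their products with $u_1/L$ and $u_0/(mL)$. For the last claim note that,
$\lambda$ being affine,
$\int_0^c\lambda^ne^{-gt}dt=\lambda(\tau_{n-1})\int_0^c\lambda^{n-1}e^{-gt}dt$.
\end{proof}

\begin{lem}\label{lem:starapprox}
Let $t^\star$ be the maximizer on $(0,c)$ of the strictly log-concave function
$t^m(c-t)\lambda(t)^ne^{-gt}$. For any choice of solutions of \eqref{eq:BS}, as
$L\to\infty$,
\[
 \frac{\hQ_1}L\to t^\star,\qquad \frac{\hQ_0}{mL}\to c-t^\star,\qquad
 L\hX_*\to\frac n{\lambda(t^\star)}.
\]
\end{lem}

\begin{proof}
Let $d_k=1-\hU_k=\hw_k/\ha_k$, so that $0\le d_k\le1/\ha_k$ by
Lemma~\ref{lem:approx}. Eliminating $\sum_{j=1}^m\hX_j$ between the formulas
for $d_0$ and $\sum_{j=1}^md_j$ gives
\begin{equation}\label{eq:balance}
 \frac1\theta\left(\sum_{j=1}^md_j+\sigma\hX_*\right)=\frac gL+md_0+(1-\sigma)\hX_*.
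\end{equation}
The definition of the class defects gives
\begin{align}
 \hX_j\left(T-cL+\theta\ha_j+\ha_0/m\right)&=T+\hv_j,\label{eq:background}\\
 \hX_*\left(zL+\sigma\ha_1+(1-\sigma)\ha_0/m\right)&=n+\hv_*,\label{eq:probe}
\end{align}
where we put $\hv_*=0$ if $n=0$.

We first claim that both sides of \eqref{eq:balance} are $O(1/L)$. Let $A$ be
the least of $\ha_1,\dots,\ha_m$. By \eqref{eq:probe} the left side is $O(1/A)$
and the right side is $O(1/L+1/\ha_0)$. On the other hand $\theta\hX_j\le1$, so
\eqref{eq:background} yields
\[
 \theta A+\ha_0/m\ge cL-(1-\theta)T=cL-O(\sqrt L).
\]
One of $A$ and $\ha_0$ is therefore at least a constant times $L$, and the
claim follows.

Every term of \eqref{eq:balance} is non-negative, so $\hX_*$ and all the $d_k$
are $O(1/L)$. Hence $\hX_j=1+O(1/L)$, and \eqref{eq:background} becomes
\begin{equation}\label{eq:pinned}
 \theta\ha_j+\ha_0/m=cL+O(\sqrt L),\qquad j=1,\dots,m.
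\end{equation}
In particular $\ha_k=O(L)$ for all $k$, and $q_{kj}=O(L/T)$ for the large
classes. Now \eqref{eq:defects} shows that $\hw_k\to1$ and $\hv_*\to0$. Since
$\ha_k=\hw_k/d_k$, every ratio $\ha_k/L$ is also bounded away from zero.

Pass to any subsequence along which $\ha_1/L$ has a limit $t$. By
\eqref{eq:pinned} we have $\ha_j/L\to t$ for all $j\ge1$ and
$\ha_0/(mL)\to c-t$, so $0<t<c$. By \eqref{eq:probe} we have
$L\hX_*\to n/\lambda(t)$. Multiplying \eqref{eq:balance} by $L$ and taking the
limit gives
\[
 \frac mt-\frac1{c-t}+\frac{n\lambda'(t)}{\lambda(t)}-g=0,
\]
whose only root in $(0,c)$ is $t^\star$.
\end{proof}

\begin{remark}
These two lemmas locate the source of the error. The exact solution sees the
constraint $t\ge0$ once. The approximation sees it $m$ times, through the factor
$t^m$, once for each queue that empties at $t=0$. This is the same phenomenon as
the familiar sensitivity of the analytic center of a polytope to redundant
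inequalities, which is exploited for instance in \cite{DNPT}.
\end{remark}

\noindent{\bf Proof of the lower bounds in Theorem~\ref{thm:main}.}
We use star networks with $m=K-1\ge2$. They have $K$ classes, and $H\to1/n$ as
$L\to\infty$.

Take $\sigma=g=1$, and let first $L$ and then $c$ tend to infinity. Put
$I_j=\int_0^\infty(z+s)^je^{-s}\,ds$. By Lemmas~\ref{lem:starexact}
and~\ref{lem:starapprox} the limits of $LX_*$ and $L\hX_*$ are
\[
 \xi=\frac n{z+\tau}=\frac{nI_{n-1}}{I_n},\qquad \beta=\frac n{z+t}.
\]
Here $\tau$ is the mean of the density $(z+s)^{n-1}e^{-s}/I_{n-1}$ on
$[0,\infty)$, and $t$ is the positive root of $m/t+n/(z+t)=1$.

Integration by parts gives $I_n=z^n+nI_{n-1}$. Thus $\xi=1-B$ with $B=z^n/I_n$,
while $\beta=1-m/t$. It follows that
\begin{equation}\label{eq:limiterror}
 n\frac{(\xi-\beta)^2}{\xi\beta}=(\xi-\beta)\left(\frac n\beta-\frac n\xi\right)
 =\left(\frac mt-B\right)(t-\tau).
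\end{equation}
The product $Bt$ is a continuous function of $z$ that vanishes at $z=0$ and
tends to $m$ as $z\to\infty$. We choose $z>0$ so that $Bt=\sqrt m$. Since
$I_n\ge zI_{n-1}$ we have $B\le z^{n-1}/I_{n-1}$, and so $B\tau\le1$ by the first
part of Lemma~\ref{lem:logconcave}. Hence $\tau\le t/\sqrt m$, and
\eqref{eq:limiterror} is at least
\[
 \left(m-\sqrt m\right)\left(1-\frac1{\sqrt m}\right)=\left(\sqrt m-1\right)^2.
\]
This proves \eqref{eq:tight}.

Now let $n=1$. Choosing $z=0$ above gives $\tau=1$ and $t=m+1$, so that
$\xi/\beta=K$. For the error in the other direction take $\sigma=g=z=0$ and
$c=1$. Then $\tau_0=1/2$ and $t^\star=m/(m+2)$, so that $\hX_*/X_*$ tends to
$(1-\tau_0)/(1-t^\star)=(K+1)/4$.\hfill$\blacksquare$

\section{Refinements}

Section~\ref{sec:queue} finds the order of the worst-case error in the queue
lengths. Section~\ref{sec:other} extends the throughput bounds to other
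approximations, and Section~\ref{sec:elementary} compares them with what the
mean value equations give directly.

\subsection{Queue lengths}\label{sec:queue}

Large populations guarantee accurate throughputs. They do not guarantee
accurate queue lengths, but the error factor is still controlled by the number
of stations.

\begin{thm}
For every network \eqref{eq:product}, every solution of \eqref{eq:BS} and every
station $k$,
\[
 \frac1{2K+2}\le\frac{1+\hQ_k}{1+Q_k}\le7K.
\]
For each $K\ge2$ there are sequences of networks, with all populations tending
to infinity, along which this ratio tends to $2/K$, and others along which it
tends to $K-1$.
\end{thm}

\begin{proof}
We start with the lower bound, which says that $\alpha_k\le2K+2$. From
\eqref{eq:BS} we have $q_{kr}\le\hX_rD_{kr}\ha_k/N_r$, and so
\[
 \alpha_kq_{kr}\le\frac{\hX_r\ell_r(a)}{N_r}=\frac{N_r+v_r}{N_r\rho_r}
 \le\frac1{\rho_r}+\frac{v_r}{\rho_r}\le2+\Err+\frac{v_r}{\rho_r}.
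\]
Using \eqref{eq:defects}, the bound $\hU_k\le1$, and then \eqref{eq:identity},
we obtain
\[
 \alpha_k=\alpha_k\hw_k+\sum_r\hU_{kr}\,\alpha_kq_{kr}
 \le\alpha_k\hw_k+2+\Err+\max_r\frac{v_r}{\rho_r}\le2K+2.
\]

For the upper bound we show that $\ha$ nearly minimizes $\varphi$. Since
$\hv_r\ge0$ we have $N_r/\ell_r(\ha)\le\hX_r$. This gives
$\partial_j\varphi(\ha)\ge1-\hU_j\ge0$ for every station $j$, and by
\eqref{eq:pop} it gives
\[
 \ha\cdot\nabla\varphi(\ha)=\sum_j\ha_j-|N|+\sum_r\frac{Z_rN_r}{\ell_r(\ha)}\le K.
\]
By convexity $\varphi(\ha)\le\varphi(u)+K$ for every $u\ge0$.

We finish with a standard dilation argument. Put $s=1/(2K)$. Convexity gives
$f(s\ha+(1-s)u)\ge e^{-sK}f(u)$ for all $u\ge0$. Integrating over $u$ shows that
the translated orthant $s\ha+[0,\infty)^K$ has probability at least
$(1-s)^Ke^{-sK}\ge1/(2\sqrt e)$. Therefore
\[
 a_k=\Ex[u_k]\ge\frac{s\ha_k}{2\sqrt e}\ge\frac{\ha_k}{7K}.
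\]

For the examples take star networks with $n=0$ and $m=K-1$. If $g=0$ and $c=1$
then $\tau_0=1/2$ and $t^\star=m/(m+1)$, so the ratio at station $0$ tends to
$2/K$. If $g=1$ and $c\to\infty$ then $\tau_0\to1$ and $t^\star\to m$, so along a
diagonal sequence the ratio at station $1$ tends to $K-1$.
\end{proof}

\subsection{Other approximations}\label{sec:other}

The proof of \eqref{eq:main} used nothing about \eqref{eq:BS} except
admissibility. It therefore proves the following statement as well.

\begin{prop}\label{prop:general}
Let $(\hX,\ha)$ be any profile. If its defects are non-negative then its total
error relative to the exact throughputs is at most $2K$. If it is admissible
then both inequalities in \eqref{eq:main} hold.
\end{prop}

\begin{example}
Bard's large population approximation \cite{Bard} omits the term $\hQ_{kr}/N_r$
from \eqref{eq:BS}. The computation in Lemma~\ref{lem:approx} then gives
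$\hw_k=1$ and $\hv_r=0$, so \eqref{eq:main} holds for this method too.
\end{example}

\begin{remark}
The defects can be computed in $O(KR)$ operations, so
Proposition~\ref{prop:general} is a test that can be run on the output of any
method, such as the Linearizer of Chandy and Neuse \cite{CN}. We do not claim
that the output of the Linearizer always passes it.
\end{remark}

\subsection{Comparison to the Elementary Bounds}\label{sec:elementary}

The mean value equations \cite{RL} state that
$N_r/X_r=Z_r+\sum_kD_{kr}\bigl(1+Q_k(N-e_r)\bigr)$. The queues $Q_k(N-e_r)$ seen
by an arriving customer are non-negative and sum to at most $|N|-1$. The same is
true of their substitutes $\hQ_k-q_{kr}$ in \eqref{eq:BS}. Writing
$S_r=Z_r+\sum_kD_{kr}$, we see that $N_r/X_r$ and $N_r/\hX_r$ both lie in the
interval
\[
 \left[S_r,\ S_r+(|N|-1)\max_kD_{kr}\right].
\]
Thus the two throughputs agree to within a factor $|N|$. This estimate gets worse
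as customers are added. By contrast \eqref{eq:class} is unaffected by customers
added to the other classes, and improves when customers are added to class $r$.

\section{Applications and examples}

\subsection{The machine repair model}

Take $K=R=1$, with $N$ customers, demand $1$ and think time $N$, so that the
server is critically loaded. Solving \eqref{eq:BS}, and applying
Lemma~\ref{lem:integral}, we find
\[
 1-\hX=\frac1{1+\sqrt N},\qquad
 \frac1{1-X}=\int_0^\infty\left(1+\frac uN\right)^Ne^{-u}\,du\sim\sqrt{\frac{\pi N}2}.
\]
Hence $\Err\to(1-\sqrt{2/\pi})^2>0$. The rate $N_r^{-1/2}$ in \eqref{eq:class} is
therefore the best uniform rate even for one station and one class.

For $N=4$ the two profiles are $(X,a)=(71/103,\,231/103)$ and
$(\hX,\ha)=(2/3,\,7/3)$. The five terms on the left of \eqref{eq:identity} are,
to five decimal places,
\[
 \Err=0.00447,\quad \hv\rho=0.22977,\quad v/\rho=0.29327,\quad
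 \hw\alpha=0.74757,\quad w/\alpha=0.72492,
\]
and they add up to $2K=2$.

\subsection{Networks with many small classes}

In the flow control models of the introduction every class may be small, and
then \eqref{eq:class} says little about any one of them. The bound on the sum
$\Err$ is still informative. A customer whose class throughput is wrong by a
factor of at least $1+\e$, in either direction, contributes at least
$\e^2/(1+\e)$ to $\Err$. The number of such customers is thus at most
\[
 \frac{2K(1+\e)}{\e^2},
\]
regardless of the number of classes and of the total population. On a network of
ten links, for instance, the connections whose throughput is wrong by a factor of
two or more hold at most forty packets in total. Section~\ref{sec:large} shows
that exceptional connections of this kind can occur.

\end{document}
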